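# The intersection principles: collapse without Σ⁰₁ induction, and strictness under uniform reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintioli recently proved that 2IP, 3IP, …, FIP and 1-GEN are equivalent over $\mathsf{RCA}_0$. We prove the equivalence over the weaker theory $\mathsf{RCA}_0^*$, and we determine how uniform it can be made. One application of 2IP uniformly yields two reals, one of which is 1-generic; earlier proofs used infinitely many candidates. With a single candidate, no step of the hierarchy collapses: $(n+1)$IP does not reduce uniformly to $n$IP, nor 1-GEN to FIP, even with any finite number of adaptive applications.

## 1. Introduction

A *family* is a sequence $(A_i)_{i\in\mathbb N}$ of subsets of $\mathbb N$, not all empty. Let $2\le d\le\infty$. A set $M$ of indices is *$d$-consistent* if $\bigcap_{i\in E}A_i\neq\emptyset$ for every nonempty finite $E\subseteq M$ with $|E|\le d$.

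The principle $d$IP says that every family has a *solution*: a function $f:\mathbb N\to\mathbb N$ whose range is a maximal $d$-consistent set. The finite intersection principle FIP is $\infty$IP. In arithmetic, the range of $f$ is only a $\Sigma^0_1$ predicate. The appendix compares other conventions.

A real $G\in2^{\mathbb N}$ *meets* a set $W$ of strings if some prefix of $G$ is in $W$. It *avoids* $W$ if some prefix has no extension in $W$. The principle 1-GEN says that for every $X$ some $G$ is *1-generic relative to $X$*, that is, meets or avoids every $X$-c.e. set of strings.

### Previous results

- Dzhafarov and Mummert [DM] introduced these intersection principles into reverse mathematics and showed that FIP $\to(n+1)$IP $\to n$IP over $\mathsf{RCA}_0$.
- Diamondstone, Downey, Greenberg and Turetsky [DDGT] showed that 1-generics compute solutions to computable families.
- Cholak, Downey and Igusa [CDI] proved FIP $\leftrightarrow$ 1-GEN over $\mathsf{RCA}_0$, and 2IP $\to$ 1-GEN over $\mathsf{RCA}_0+I\Sigma^0_2$.
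- Cintioli [C1] removed $I\Sigma^0_2$, so all these principles are equivalent over $\mathsf{RCA}_0$. Like [CDI], his proof supplies infinitely many functionals, one of which succeeds.
- Cintioli [C2] also proved that 1-GEN is not Weihrauch reducible ($\le_{\rm W}$) to FIP.

### New results

The theory $\mathsf{RCA}_0^*$ of Simpson and Smith [SS] is $\mathsf{RCA}_0$ with $\Sigma^0_1$ induction replaced by $\Delta^0_0$ induction and exponentiation. It proves the bounding scheme $B\Sigma^0_1$.

**Theorem 1.** $\mathsf{RCA}_0^*$ proves that 1-GEN, FIP, and $n$IP for every $n\ge2$ are equivalent, and that each of them implies $\Sigma^0_1$ induction.

**Theorem 2.** There are a family $\mathcal A^X$, computable uniformly in $X$, and two Turing functionals with the following property. For every $d$ and every $d$IP solution $f$ of $\mathcal A^X$, both functionals are total on $X\oplus f$, and at least one outputs a real that is 1-generic relative to $X$. This is provable in $\mathsf{RCA}_0$.

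**Theorem 3.** None of the reductions
$$2\mathrm{IP}\le_{\rm W}3\mathrm{IP}\le_{\rm W}4\mathrm{IP}\le_{\rm W}\cdots\le_{\rm W}\mathrm{FIP}\le_{\rm W}1\text{-GEN}$$
can be reversed. This remains true for generalized Weihrauch reducibility, which allows any finite number of adaptive applications, even if the reduction may use an arbitrary oracle.

Theorems 1 and 2 each strengthen the main theorem of [C1]. The last separation in Theorem 3 extends [C2] from one application to arbitrarily many. To my knowledge, no two of the problems $d$IP had been separated before, even under $\le_{\rm W}$.

By Theorem 2 and Lemma 2.1, one application of 2IP uniformly gives two candidate solutions to any instance of FIP, one of which is correct. By Theorem 3, two is optimal already for instances of 3IP.

The proofs are self-contained. Borrowed ideas are credited where they are used.

## 2. The easy reductions

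The following lemma is essentially known [DM, DDGT, CDI].

**Lemma 2.1.**

(a) If $d\le d'$, then $d\mathrm{IP}\le_{\rm W}d'\mathrm{IP}$.

(b) From a family $A$ and any $G\in2^{\mathbb N}$ one can uniformly enumerate a $d$-consistent set, which is maximal if $G$ is 1-generic relative to $A$. This is provable in $\mathsf{RCA}_0$.

*Proof.* (a) Given a c.e. collection $\mathcal S$ of finite sets, put
$$B_i=\{\langle E,s\rangle: i\in E\text{ and }E\text{ enters }\mathcal S\text{ by stage }s\}.\tag{1}$$
Finitely many $B_i$ have a common element exactly when their indices lie in one member of $\mathcal S$. Take $\mathcal S$ to be the finite $d$-consistent sets for $A$. Then $d'$-consistency for $B$ is $d$-consistency for $A$.

(b) Find $i_0$ with $A_{i_0}\ne\emptyset$, and let $M_0=\{i_0\}$. For $s=\langle i,r\rangle$, put $M_{s+1}=M_s\cup\{i\}$ if $G(s)=1$ and numbers below $s$ witness that this set is $d$-consistent. Otherwise put $M_{s+1}=M_s$.

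The union $M$ is $d$-consistent. If $M\cup\{i\}$ is $d$-consistent, then every prefix of $G$ has an extension that causes $i$ to be added. A 1-generic $G$ meets this c.e. set of strings, so $i\in M$. ∎

Call an index, or its set, *selected* if the index is in the range of a given solution. Call a family *Helly* if every 2-consistent set is $\infty$-consistent. For a Helly family and any $d$, maximality gives:

**(S)** An index is selected if and only if its set intersects every selected set.

## 3. Two functionals: proof of Theorem 2

We work in $\mathsf{RCA}_0$. The use of cones and halting times comes from [CDI]. Nested sets and the choice of a least *selected* index come from [C1]. Our family is simpler than theirs: it consists of the cones and a single chain.

### The family

List the $X$-c.e. sets of strings as $W_e$. Let $U_e$ be the set of strings $\tau$ having a prefix that enters $W_e$ within $|\tau|$ steps. These sets are uniformly $X$-decidable and closed under extension. A real that meets or avoids every $U_e$ is 1-generic relative to $X$.

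Let $m_e(\tau)$ be the least $n\le|\tau|$ with $\tau{\restriction}n\in U_e$, or $\infty$ if there is none. Let $h(j)\le\infty$ be the halting time of the $j$th program with oracle $X$. Write $j\in K$ for $h(j)<\infty$, and fix $j_\infty$ with $h(j_\infty)=\infty$ for every oracle.

The family $\mathcal A^X$ consists of the cones $C_\sigma=\{\tau:\tau\succeq\sigma\}$ and the sets
$$O_{\alpha,j}=\{\tau:(m_0(\tau),\dots,m_e(\tau))<_{\rm lex}\alpha^\frown h(j)\},$$
where $e,j\in\mathbb N$ and $\alpha\in(\mathbb N\cup\{\infty\})^e$. The indices are the labels $\sigma$ and $(\alpha,j)$.

The family is $X$-computable, since $m_e(\tau)<h(j)$ says that $m_e(\tau)$ is finite and program $j$ has not halted by that time. Each $O_{\alpha,j}$ is closed under extension, since extending $\tau$ cannot increase any $m_i(\tau)$.

Every nonempty finite list of sets $O_{\alpha,j}$ has a least member under inclusion. Indeed, the list of thresholds $\alpha^\frown h(j)$ exists by bounded $\Sigma^0_1$ comprehension and $B\Sigma^0_1$. Appending zeros to a threshold does not change the set it defines. So we may pad the thresholds to a common length and take the lexicographically least.

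Intersecting cones are also nested. Hence the intersection of a finite 2-consistent list equals the intersection of at most two of its members. Thus $\mathcal A^X$ is Helly. Fix a solution $f$.

### The first functional

By (S), the cone of the empty string is selected.

Suppose $C_\sigma$ is selected but neither $C_{\sigma0}$ nor $C_{\sigma1}$ is. By (S), there are selected sets $H_0,H_1$ with $H_i\cap C_{\sigma i}=\emptyset$. Choose $\tau\in C_\sigma\cap H_0\cap H_1$. Then $\tau0$ lies in both $H_i$ and in one of the two smaller cones, a contradiction.

By $\Sigma^0_1$ induction, some cone is selected at each level, and it is unique. So $f$ uniformly computes a real $Y$ such that $C_\sigma$ is selected exactly when $\sigma\prec Y$. This is the first output.

Any two nonempty sets $O_{\alpha,j}$ intersect, so (S) gives
$$(\alpha,j)\text{ is selected}\iff\text{every prefix of }Y\text{ has an extension in }O_{\alpha,j}.\tag{2}$$

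**Lemma 3.1.** If $Y$ is not 1-generic relative to $X$, then there is an $\alpha$ such that $(\alpha,j_\infty)$ is selected and no $(\alpha,j)$ with $j\in K$ is selected.

*Proof.* Suppose $Y$ neither meets nor avoids $U_a$. The set $B=\{i\le a:Y\text{ does not meet }U_i\}$ exists by bounded $\Sigma^0_1$ comprehension. By $B\Sigma^0_1$, choose $n_0$ with $Y{\restriction}n_0\in U_i$ for all $i\le a$ outside $B$. Put $\gamma=(m_i(Y{\restriction}n_0))_{i\le a}$.

We have $\gamma(i)=\infty$ for $i\in B$, and the other coordinates do not change when $Y{\restriction}n_0$ is extended. So for $r\in B$ and $\tau\succeq Y{\restriction}n_0$,
$$\tau\in O_{\gamma\restriction r,\,j}\iff(\exists i\in B)\,[i<r\wedge\tau\in U_i]\ \text{ or }\ m_r(\tau)<h(j).\tag{3}$$
In particular, above $Y{\restriction}n_0$ the set $O_{\gamma\restriction r,\,j_\infty}$ is the union of the $U_i$ with $i\in B$ and $i\le r$.

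By (2), $(\gamma{\restriction}a,j_\infty)$ is selected. Selection is $\Sigma^0_1$, so there is a least $e\in B$ for which $(\gamma{\restriction}e,j_\infty)$ is selected. Put $\alpha=\gamma{\restriction}e$.

There is an $n_1\ge n_0$ such that no extension of $Y{\restriction}n_1$ lies in any $U_i$ with $i\in B$ and $i<e$. This is vacuous if $e=\min B$. Otherwise apply (2) to the predecessor of $e$ in $B$.

Now let $j\in K$ and $n=\max(n_1,h(j))$. Since $e\in B$, every $\tau\succeq Y{\restriction}n$ has $m_e(\tau)>n\ge h(j)$. By (3), no such $\tau$ is in $O_{\alpha,j}$. By (2), $(\alpha,j)$ is not selected. ∎

### The second functional

We can use Lemma 3.1 without knowing $\alpha$. Call $\beta$ *active at $j$* if $(\beta,j_\infty)$ is among $f(0),\dots,f(j)$. Given $j$, search for the least $s$ such that

1. $h(j)\le s$, or
2. $(\beta,j)$ is among $f(0),\dots,f(s)$ for every $\beta$ active at $j$.

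The search terminates. If $j\notin K$, then $O_{\beta,j}=O_{\beta,j_\infty}$, so $(\beta,j)$ is selected for each active $\beta$, and $B\Sigma^0_1$ supplies $s$.

Put $j\in D$ if clause 1 holds at this least $s$. Then $D$ is uniformly computable from $X\oplus f$, and $D\subseteq K$. If $Y$ is not 1-generic, the $\alpha$ of Lemma 3.1 is active at all large $j$. Clause 2 then never holds for large $j\in K$, so $D$ and $K$ agree on all large numbers.

Define strings $\zeta_s$, starting with the empty string. At step $s=\langle e,r\rangle$, compute an index $j\ge s$ of a program that halts exactly when $\zeta_s$ has an extension in $U_e$. If $j\in D$, find such an extension $\tau$ and put $\zeta_{s+1}=\tau0$. Otherwise put $\zeta_{s+1}=\zeta_s0$.

Since $D\subseteq K$, the real $Z=\bigcup_s\zeta_s$ is always defined. This is the second output. If $Y$ is not 1-generic, then $D$ answers correctly at all large steps, so $Z$ meets or avoids every $U_e$. This proves Theorem 2. ∎

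## 4. Removing Σ⁰₁ induction: proof of Theorem 1

Theorem 2 and Lemma 2.1(b) give the equivalences over $\mathsf{RCA}_0$, with $d$ a free variable. It remains to derive $I\Sigma^0_1$ from each principle over $\mathsf{RCA}_0^*$.

Suppose that $\varphi(i)\equiv\exists y\,\theta(i,y)$, with $\theta$ bounded, holds at $0$, is preserved by successor, and fails at $b$. Let $\mu(s)$ be the least $i$ such that $\theta(i,y)$ fails for all $y<s$. Every $i<\mu(s)$ satisfies $\varphi$, and hence so does $\mu(s)$. Therefore

> $\mu:\mathbb N\to[0,b)$ is nondecreasing and has no greatest value.

We show that all the principles fail.

### Failure of $d$IP

Let $N=2^b$. Call an integer $z$ *large* if $2^{\mu(s)}z\ge N$ for some $s$. Largeness is closed upward, $N$ is large, and $1$ is not. Since $\mu$ has no greatest value, if $z+z'$ is large then $z$ or $z'$ is large.

For $u,v\le N$, put
$$A_{u,v}=\{\langle p,q,s\rangle:u\le p<q\le v\text{ and }2^{\mu(s)}(q-p)\ge N\},$$
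and let all other members of the family be empty. Finitely many sets $A_{u_i,v_i}$ have a common element exactly when $\min_i v_i-\max_i u_i$ is large. So the family is Helly.

Suppose it has a solution. For $c\le N$, write $c\in L$ if $A_{c,N}$ is selected, and $c\in R$ if $A_{0,c}$ is selected. Both predicates are $\Sigma^0_1$. They are disjoint because $0$ is not large.

They also cover $[0,N]$. If $c\notin L$, then by (S) some selected $A_{u,v}$ is disjoint from $A_{c,N}$. As $v-u$ is large, this means that $v-c$ is not large. Similarly, if $c\notin R$, some selected $A_{u',v'}$ has $c-u'$ not large. If both happen, then $v-u'$ is not large, so these two selected sets are disjoint. This is impossible.

Thus $L$ is a set by $\Delta^0_1$ comprehension. Since $A_{0,0}$ and $A_{N,N}$ are empty, $0\in L$ and $N\in R$. By $\Delta^0_0$ induction, some $c\in L$ has $c+1\in R$. Then $A_{c,N}$ intersects $A_{0,c+1}$, so $1$ is large, a contradiction.

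### Failure of 1-GEN

This part is an analogue, one level down, of the theorem of [HSS] that $\Pi^0_1$-genericity together with $B\Sigma^0_2$ implies $I\Sigma^0_2$.

The set $J=\{s:\mu(s+1)>\mu(s)\}$ is unbounded, and $\mu$ is injective on it. For each binary string $\xi$ of length $b$, let
$$T_\xi=\{\tau:\tau(s)\ne\xi(\mu(s))\text{ for some }s\in J\text{ with }s<|\tau|\}.$$
These sets are dense, closed under extension, and decidable in $\mu$. A real $G$ that is 1-generic relative to $\mu$ meets them all. By $B\Sigma^0_1$, a single prefix $G{\restriction}n$ lies in every $T_\xi$.

But some $\xi$ satisfies $\xi(\mu(s))=G(s)$ for all $s\in J$ below $n$. For this $\xi$ we have $G{\restriction}n\notin T_\xi$. This contradiction proves Theorem 1. ∎

## 5. Finite approximations to reductions

The rest of the paper proves Theorem 3, in ordinary mathematics.

Following Hirschfeldt and Jockusch [HJ], a *generalized Weihrauch reduction* of $P$ to $Q$ is a computable strategy of the following kind. Given a $P$-instance $x$ and solutions to its earlier queries, it either announces a query and computes a $Q$-instance, or announces that it stops and computes a solution to $x$. It must eventually stop, whichever solutions it receives. We allow a fixed oracle, and "computable" means computable in that oracle.

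Let $Q=n$IP, where $2\le n\le\infty$. From now on, "consistent" means $n$-consistent.

A *scheme with $k$ rounds* consists of:

- functionals $\Phi_1,\dots,\Phi_k,\Psi$;
- a tuple $(t^0,\sigma_1^0,\dots,\sigma_k^0)$ of finite sequences, called the *root*;
- a nonempty set of *allowed* $P$-instances, all extending $t^0$.

A *partial play* is a tuple $(x,f_1,\dots,f_j)$ with $0\le j\le k$, where $x$ is allowed and each $f_i$ extends $\sigma_i^0$ and solves $\Phi_i(x,f_1,\dots,f_{i-1})$. It is a *play* if $j=k$. We require that $\Phi_{j+1}$ map each partial play with $j<k$ to a family, and that $\Psi$ map each play to a solution of $x$.

On finite inputs, we run a functional for as many steps as the total input length. Its output is then finite and monotone in each input. A tuple $c=(t,\sigma_1,\dots,\sigma_k)$ *verifies* a finite set $E$ *in round $j$* if the computation $\Phi_j(t,\sigma_1,\dots,\sigma_{j-1})$ exhibits a common element for each nonempty subset of $E$ of size at most $n$.

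The tuple $c$ is a *condition* if it extends the root coordinatewise, $t$ is an initial segment of an allowed instance, and $c$ verifies $\operatorname{ran}\sigma_j$ in round $j$ for every $j$. We require the root to be a condition.

We write $t_c$ and $\sigma_j(c)$ for the coordinates of $c$. If $k\ge1$, we also write $c=(u,\sigma)$, where $\sigma=\sigma_k$, and we call $u$ the *environment*. Verification in round $k$ depends only on $u$.

We use three elementary facts.

**(P1)** Every condition extends to a play, with any allowed $x$ extending $t$. Choose $f_1,f_2,\dots$ in turn. The range of $f_j$ may be any maximal consistent set containing $\operatorname{ran}\sigma_j$.

**(P2)** Every play has arbitrarily long initial segments that are conditions. Choose the lengths from the last coordinate to the first.

**(P3)** Suppose conditions $c,r$ have the same environment and $\operatorname{ran}\sigma_j(c)=\operatorname{ran}\sigma_j(r)$; the latter is automatic if $j<k$. Suppose a condition $e$ extending $c$ verifies $\operatorname{ran}\sigma_j(c)\cup\{i\}$ in round $j$. Then, by monotonicity, the *hybrid*
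$$\bigl(t_e,\ \sigma_1(e),\dots,\sigma_{j-1}(e),\ \sigma_j(r)^\frown i,\ \sigma_{j+1}(r),\dots,\sigma_k(r)\bigr)$$
is a condition extending $r$.

Any generalized Weihrauch reduction yields a scheme. Take one complete run of the strategy, and choose a root along it long enough to determine all its announcements. All instances extending $t^0$ may then be allowed.

## 6. $(n+1)$IP does not reduce to $n$IP

Fix a finite $n\ge2$, and suppose there is a generalized Weihrauch reduction.

As instances we use sequences $x=(x_s)$ of finite sets, called *terms*, with $x_0=\{0\}$. Such a sequence represents the family $A_a=\{s:a\in x_s\}$.

A *face* of a finite or infinite sequence is a set all of whose subsets of size at most $n+1$ are contained in terms. A *facet* is a maximal face. Thus the $(n+1)$IP solutions of $x$ are the enumerations of its facets.

Consider schemes for which there is a cofinite set $V$ such that:

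- the allowed instances are the extensions of $t^0$ whose further terms are subsets of $V$;
- the facet output by every play is a subset of $V$.

The reduction gives such a scheme with $V=\mathbb N$. **Fix such a scheme with $k$ least.**

We first show that, locally, the output does not depend on the order in which the last solution is enumerated. We then force the output to contain $n+1$ numbers that lie in no common term.

### 6.1. Settled conditions

Let $F(c)$ be the finite set enumerated by $\Psi$ on $c$. Let $\operatorname{supp}t$ be the union of the terms of $t$. The members of $V\setminus\operatorname{supp}t$ are *fresh* for $t$. Call $c$ *settled* if $F(c)$ is a facet of $t_c$.

Apply (P1) and (P2) to $t_c$ followed by empty terms. This shows that $F(c)$ is always a face of $t_c$. It also shows that we can *settle* $c$: extend it to a settled condition, with arbitrarily long coordinates, while adding only empty terms.

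Finitely many conditions with a common environment can be settled keeping a common environment, by using the same $f_1,\dots,f_{k-1}$. If the environment verifies the union of the ranges of their last coordinates, we can also make these ranges equal. Use the same maximal set in round $k$, append the missing elements, and lengthen the environment.

For settled $c$, put
$$V(c)=F(c)\cup(V\setminus\operatorname{supp}t_c).$$
Write $c\le c'$ if $c'$ extends $c$ and all new terms are subsets of $V(c)$. For $w\in V$, write $c\le_w c'$ if $c'$ extends $c$ and all new terms are subsets of $V(c)\cup\{w\}$. Let
$$P_w=\{c\text{ settled}:w\in\operatorname{supp}t_c\setminus F(c)\}.$$
Appending the term $\{w\}$ to a settled condition, with $w$ fresh, gives a member of $P_w$.

The following observation is immediate from the definition of a face.

**(O)** If every term added to $t$ intersects a set $S$ in a face of $t$, then no subset of $S$ becomes a new face.

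Apply (O) with $S=\operatorname{supp}t_c$. After a $\le$-extension of $c$, every face containing $F(c)$ lies in $V(c)$. Apply it with $S=\operatorname{supp}t_c\setminus\{w\}$. After a $\le_w$-extension of $c\in P_w$, every face containing $F(c)$ lies in $V(c)\cup\{w\}$. Both statements also hold when infinitely many terms are added.

Consequently $\le$ is transitive on settled conditions, and $\le_w$ is transitive on $P_w$. Moreover, a settled $\le$-extension of a member of $P_w$ is in $P_w$.

We need two more consequences of (O).

**(R) Reserving a facet.** Let $c\in P_w$. Let $G$ be a facet of $t_c$ with an element $b\notin F(c)$ such that $\{b,w\}$ is not a face. If $c\le_w e$, then $G$ is still a facet of $t_e$, and $\{b,w\}$ is still not a face.

Indeed, $b$ is in no new term. So every face containing $b$ lies in $\operatorname{supp}t_c\setminus\{w\}$, and (O) applies.

**(M) Marking.** Take one settled condition, or finitely many with a common environment and distinct facets $F_i$. Append the terms $F_i\cup\{b_i\}$, with the $b_i$ distinct and fresh, and settle the conditions. Their facets become $F_i\cup\{b_i\}$.

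Indeed, no old element can be added to $F_i$, by (O). No $b_j$ with $j\ne i$ can be added, since $F_i\not\subseteq F_j$.

### 6.2. The order of enumeration does not matter

For $k\ge1$, a *splitting above $c$* is a pair of settled conditions $\ge c$ with the same environment and different facets. It is *strong* if their last coordinates have the same range.

**Lemma 6.1.** If $k\ge1$, every settled $c$ has a splitting above it.

*Proof.* Suppose $c$ has none. Consider the plays extending $c$ whose further terms are subsets of $V(c)$.

Two such plays with the same $(x,f_1,\dots,f_{k-1})$ output the same facet. Otherwise the union of their outputs is not a face. Two initial conditions with a common environment already witness this, and settling them gives a splitting.

We can enumerate this common facet from $(x,f_1,\dots,f_{k-1})$ alone. List $F(u,\sigma)$ for every condition $(u,\sigma)$ extending $c$ such that $u$ is an initial segment of this tuple. By (P1) and (P2), the union is exactly the facet. It contains $F(c)$, so it lies in $V(c)$.

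This is a scheme with $k-1$ rounds, with the environment of $c$ as root and $V(c)$ in place of $V$. It contradicts the choice of $k$. ∎

**Lemma 6.2.** Let $c\in P_w$, $i\in\mathbb N$ and $1\le j\le k$. If $j=k$, assume there is a strong splitting above $c$. Then there is a $c'\ge_w c$ in $P_w$ such that either

- $i\in\operatorname{ran}\sigma_j(c')$, or
- no $e\ge_w c'$ in $P_w$ verifies $\operatorname{ran}\sigma_j(c')\cup\{i\}$ in round $j$.

*Proof.* Take a splitting $c^0,c^1$ above $c$, strong if $j=k$. If $c^0$ satisfies the second alternative, we are done. Otherwise let $e\ge_w c^0$ be a counterexample, and let $c'$ be the hybrid given by (P3) with $r=c^1$.

Choose $b\in F(c^1)\setminus F(c^0)$. It is fresh for $t_c$, so in $t_{c^0}$ it occurs only in terms contained in $V(c)$. These terms omit $w$. By (R), $F(c^1)$ is still a facet of $t_e=t_{c'}$.

Since $c'$ extends $c^1$, it follows that $F(c')=F(c^1)$. Thus $c'\in P_w$, $c'\ge_w c$, and the first alternative holds. ∎

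The next lemma keeps $w$ one step behind the output, as in the "trap set" construction of [DM].

**Lemma 6.3.** Starting from any $c_0\in P_w$, we can build a chain $c_0\le_w c_1\le_w\cdots$ in $P_w$, interleaving any further $\le_w$-steps in $P_w$ that we wish, whose limit $(x,f_1,\dots,f_k)$ has the following properties. Here $F_\infty=\bigcup_\ell F(c_\ell)$.

(a) $w\notin F_\infty$, and $F_\infty\cup\{w\}$ is the only facet of $x$ containing $F_\infty$.

(b) If $k\ge1$, then $(x,f_1,\dots,f_{k-1})$ is a partial play, and $\operatorname{ran}f_k$ is consistent in round $k$.

(c) If $k=0$, or if every settled condition has a strong splitting above it, then the limit is a play.

*Proof.* Infinitely often, take the following step. If the current facet is $F$, mark it to get $F\cup\{b\}$, lengthening all coordinates. Then append the term $F\cup\{w\}$. Since $b$ lies in only one term, $F\cup\{b\}$ remains a facet, and we stay in $P_w$.

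These steps make $F_\infty\cup\{w\}$ a face. Any face containing $F_\infty$ lies in $V(c_\ell)\cup\{w\}$ for every $\ell$, and each of its elements eventually ceases to be fresh. So it lies in $F_\infty\cup\{w\}$. This gives (a).

Also apply Lemma 6.2 once for each $i$ and each $j<k$. Under the hypothesis of (c), do so for $j=k$ as well. Inductively, round $j$ of the limit is a family, and $\operatorname{ran}f_j$ is consistent for it. If $\operatorname{ran}f_j\cup\{i\}$ is consistent, each of its finite subsets is eventually verified. So the first alternative of Lemma 6.2 held for $(j,i)$. Thus $\operatorname{ran}f_j$ is maximal for every treated $j$, which gives (b) and (c). ∎

In case (c), the play outputs $F_\infty$, which by (a) is not a facet. This is impossible. Hence $k\ge1$, and some settled $c^*$ has no strong splitting above it.

**Replace the root by $c^*$, and $V$ by $V(c^*)$.** The number of rounds is still least, so the lemmas remain valid. From now on, verification refers to round $k$. There are now no strong splittings, so settling gives:

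**(E)** If $(u,\sigma)$ and $(u,\rho)$ are conditions and $u$ verifies $\operatorname{ran}\sigma\cup\operatorname{ran}\rho$, then $F(u,\sigma)\cup F(u,\rho)$ is a face. In particular, if $(u,\sigma)$ is settled and $\operatorname{ran}\rho\subseteq\operatorname{ran}\sigma$, then $F(u,\rho)\subseteq F(u,\sigma)$.

### 6.3. A reusable certificate for $w$

**Lemma 6.4.** For each $c\in P_w$ there are $c'=(u',\sigma')\ge_w c$ in $P_w$ and a condition $(u',\rho)$ with $w\in F(u',\rho)$ such that:

$(*)$ For every $(u,\tau)\ge_w c'$ in $P_w$, there is a $(u^+,\tau^+)\ge_w(u,\tau)$ in $P_w$ such that $u^+$ verifies $\operatorname{ran}\rho\cup\operatorname{ran}\tau$.

*Proof.* Suppose not. Build a chain from $c$ as in Lemma 6.3, with extra steps that consider each finite sequence $\rho$ infinitely often. At such a step, let $u'$ be the current environment. If $(u',\rho)$ is a condition whose output contains $w$, pass to a counterexample $(u,\tau)$ to $(*)$. No later member of the chain then verifies $\operatorname{ran}\rho\cup\operatorname{ran}\tau$.

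In the limit, extend $\operatorname{ran}f_k$ to a maximal consistent set $M$. Let $g$ be an enumeration of $M$ extending the last coordinate of the root. Let $H$ be the facet output by the play $(x,f_1,\dots,f_{k-1},g)$.

Apply (E) to initial segments of $g$ and $f_k$, in sufficiently long environments. It shows that $H\cup F_\infty$ is a face. Therefore $H\supseteq F_\infty$, and $w\in H$ by Lemma 6.3(a).

So some initial segment $\rho$ of $g$ gives a condition that outputs $w$ in all sufficiently late environments. We therefore acted for this $\rho$ at some step, passing to some $(u,\tau)$. But $\operatorname{ran}\rho\cup\operatorname{ran}\tau\subseteq M$, so this set is verified later. This is a contradiction. ∎

### 6.4. Fans

The last step is in the spirit of Kuratowski's free set theorem, although that theorem is not used.

An *$m$-fan above* a settled $c$ consists of settled conditions $(u,\tau_0),\dots,(u,\tau_m)\ge c$, conditions $(u,\rho_1),\dots,(u,\rho_m)$, and numbers $a_1,\dots,a_m$ such that, for $1\le j\le m$,
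$$a_j\in F(u,\rho_j),\qquad a_j\notin F(u,\tau_j),\qquad\operatorname{ran}\rho_j\subseteq\operatorname{ran}\tau_i\quad(0\le i\le m,\ i\ne j).$$
By (E), $a_j\in F(u,\tau_i)$ whenever $i\ne j$. So the $m+1$ facets are distinct, and marking them gives another $m$-fan above $c$.

Every settled condition is a 0-fan above itself. Suppose that $m\le n$ and that every settled condition has an $m$-fan above it. We show that the same holds for $m+1$ if $m<n$, and we derive a contradiction if $m=n$.

**The construction.** Let $c$ be settled. Choose a fresh $w$, append $\{w\}$, and apply Lemma 6.4 to get $c'$ and $\rho$. Take an $m$-fan above $c'$ and mark it. Write $G_i=F(u,\tau_i)$ for the resulting facets and $b_i$ for their markers.

The terms added since $c'$ omit $w$. In particular, $w\notin G_i$, and $\{b_i,w\}$ is not a face. Each $a_j$ lies in $G_0\setminus G_j\subseteq V(c')\setminus F(c')$, so it is fresh for $t_{c'}$.

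Starting with the environment $v=u$, perform steps $i=1,\dots,m$ in order. If $m<n$, finish with a step $i=0$. At step $i$, apply $(*)$ to $(v,\tau_i)$ to obtain $(v^+,\tau_i^+)$, and replace $v$ by $v^+$.

These steps are legitimate. By (R), each step preserves, for every untreated $j$, that $G_j$ is a facet and that $\{b_j,w\}$ is not a face. So at the start of step $i$, the condition $(v,\tau_i)$ is in $P_w$ with facet $G_i$. It is $\ge_w c'$, because all terms added since $c'$ lie in $V(c')\cup\{w\}$.

Step $i$ has two effects:

1. Afterwards, $v$ verifies $\operatorname{ran}\rho\cup\operatorname{ran}\tau_i$.
2. The terms it adds contain only $w$, members of $G_i$, and fresh numbers. So they omit every $b_j$ with $j\ne i$, and they omit $a_i$ if $i\ge1$.

**Case $m<n$.** Put $a_{m+1}=w$ and $\rho_{m+1}=\rho$. Settle, with a common environment, the $m+2$ conditions
$$(v,\tau_0{}^\frown\rho),\ \dots,\ (v,\tau_m{}^\frown\rho),\ (v,\tau_0^+),$$
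numbered $0,\dots,m+1$. They are all $\ge c$, since $w\in V(c)$. The required inclusions of ranges hold by construction.

The last facet omits $w$, because $(v,\tau_0^+)\in P_w$. For $1\le j\le m$, the $j$th facet contains $b_j$. By effect 2, no term contains both $a_j$ and $b_j$, so this facet omits $a_j$. We have an $(m+1)$-fan above $c$.

**Case $m=n$.** Let
$$R=\operatorname{ran}\rho\cup\operatorname{ran}\rho_1\cup\dots\cup\operatorname{ran}\rho_n.$$
A subset of $R$ of size at most $n$ is covered by $n$ of these $n+1$ ranges. It is therefore contained in $\operatorname{ran}\tau_0$, or in $\operatorname{ran}\rho\cup\operatorname{ran}\tau_i$ for some $i\ge1$. All these sets are verified by $v$. Since verification only concerns subsets of size at most $n$, the environment $v$ verifies $R$.

Settle the condition $(v,\rho^\frown\rho_1{}^\frown\cdots{}^\frown\rho_n)$. By (E), its facet contains $w,a_1,\dots,a_n$. These $n+1$ numbers must then lie in a single term. However:

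- the terms of $t_{c'}$ omit every $a_j$;
- the terms added to build and mark the fan omit $w$;
- the terms added at step $i$ omit $a_i$;
- the terms added in the final settling are empty.

This contradiction shows that $(n+1)$IP does not reduce to $n$IP. By Lemma 2.1(a), neither does FIP. ∎

## 7. 1-GEN does not reduce to FIP

Suppose there is a generalized Weihrauch reduction, and let $X$ be its oracle. Take $n=\infty$, and consider schemes whose only allowed instance is $X$. Choose one with $k$ least. Then $k\ge1$, since no $X$-computable real is 1-generic relative to $X$.

Write $y(c)$ for the binary string computed by $\Psi$ on $c$. A *fork* is a pair of conditions $(u,\sigma),(u,\sigma')$ with $\operatorname{ran}\sigma=\operatorname{ran}\sigma'$ and incomparable outputs. The next lemma adapts the constant-output argument of [C2, Section 3].

**Lemma 7.1.** Every condition $c$ has two extensions forming a fork.

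*Proof.* Suppose not. Let $(X,f_1,\dots,f_{k-1})$ be a partial play extending the environment of $c$. By (P1) and (P2), we can compute from it an increasing sequence of conditions $c_\ell$ extending $c$, with environments along this partial play and with $|y(c_\ell)|\ge\ell$. Put $Y=\bigcup_\ell y(c_\ell)$.

The last coordinates of the $c_\ell$ enumerate a consistent set. Extend it to a maximal set $M$. Let $f_k$ be an enumeration of $M$ extending $\sigma_k(c)$.

Suppose $\Psi(X,f_1,\dots,f_k)\ne Y$. Then some initial segment $\rho\succeq\sigma_k(c)$ of $f_k$ and some $\sigma=\sigma_k(c_\ell)$ give incomparable outputs in a long enough environment $u$. We may assume that $u$ verifies $\operatorname{ran}\rho\cup\operatorname{ran}\sigma\subseteq M$. Then $(u,\rho^\frown\sigma)$ and $(u,\sigma^\frown\rho)$ form a fork, contrary to assumption.

So $Y$ is the output of a play and is 1-generic relative to $X$. We computed it without round $k$, which contradicts the minimality of $k$. ∎

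We now enumerate an $X$-c.e. set $W$ and build a play whose output neither meets nor avoids $W$. List the pairs in $\{1,\dots,k\}\times\mathbb N$ as $(j_\ell,i_\ell)$.

At each stage we have an increasing chain of conditions $c_0,\dots,c_p$, initially just the root. Each level $\ell<p$ is *done* or *waiting*. A waiting level has a reserve $r_\ell$ extending $c_\ell$ that forms a fork with $c_{\ell+1}$. At each stage, do the following.

1. Suppose that, for some waiting $\ell$, the top condition $c_p$ verifies $\operatorname{ran}\sigma_{j_\ell}(c_{\ell+1})\cup\{i_\ell\}$ in round $j_\ell$. Take the least such $\ell$. Replace $c_{\ell+1}$ by the hybrid of (P3), with $e=c_p$ and $r=r_\ell$. Discard everything above it, and declare level $\ell$ done.

2. Otherwise, find an extension of $c_p$ with all coordinates of length at least $p$. By Lemma 7.1, find a fork above it, and then a second fork above one side of the first. Let the second fork be $c_{p+1},r_p$, and declare level $p$ waiting. Enumerate into $W$ the output of the unused side of the first fork.

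At every stage, each string in $W$ is incomparable with the output of the top condition and with the outputs of all reserves. Action 1 preserves this because the new top extends a reserve. Action 2 preserves it because the three new outputs are pairwise incomparable and extend $y(c_p)$, which is incomparable with the outputs of the old reserves.

By induction, every $c_\ell$ reaches a final value. When it does so, it is the top condition, and action 2 is taken at the next stage. After that, $c_{\ell+1}$ changes at most once.

The limit $(X,f_1,\dots,f_k)$ of the final conditions is a play. Indeed, inductively round $j$ is a family for which $\operatorname{ran}f_j$ is consistent. If $\operatorname{ran}f_j\cup\{i\}$ is consistent, then the level for $(j,i)$ cannot wait forever, since a later top condition verifies the set it is waiting for. Hence $i\in\operatorname{ran}f_j$.

The output of this play is the union of the final strings $y(c_\ell)$. By the invariant, it does not meet $W$. Each final $y(c_\ell)$ has an extension in $W$, so it does not avoid $W$ either. Thus it is not 1-generic relative to $X$, a contradiction.

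Together with Lemma 2.1 and Section 6, this proves Theorem 3. ∎

## Appendix. Other conventions

**Sets in place of indices.** In [DM], a solution is a sequence of sets, and maximality is extensional. To pass between the formulations, relist the nonempty members of a family: let $\langle i,z\rangle$ name $A_i$ if $z\in A_i$, and a fixed nonempty member otherwise. Then, as in [DM], move all elements to odd numbers and add the marker $2y$ to the $y$th set.

The sets are now nonempty and distinct, and each index can be read from its set. This translation is uniform and works in $\mathsf{RCA}_0^*$. It shows that the usual formulations of 2IP and FIP are equivalent to ours.

**Exactly $n$ indices.** For $n\ge3$, one may constrain only sets of exactly $n$ distinct indices. For each fixed $n$, this variant is equivalent to $n$IP, uniformly and over $\mathsf{RCA}_0^*$. It reduces to $n$IP by construction (1).

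Conversely, let $A$ be a family of nonempty sets. Let each number $y$ code a pair $(E_y,v_y)$ with $E_y\subseteq[0,y)$ and $|E_y|<n$, in such a way that every pair $(E,v)$ with $|E|<n$ has a code. Put $Q_E=\{y:E_y=E\}$. Use (1) to build a family in which an $n$-element index set $S$ has a common element exactly when, for $E=E_{\max S}$,

- $S\subseteq E\cup Q_E$, and
- $\{v_y:y\in S\cap Q_E\}$ is $n$-consistent for $A$.

Let $M$ be maximal in the variant sense. It has at least $n$ elements, because a smaller set $E$ can be enlarged by a member of $Q_E$. Call $z\in M$ *high* if $M$ has at least $n$ elements $\le z$. All these elements then lie in $E_z\cup Q_{E_z}$.

Suppose $z<z'$ are high. As $|E_{z'}|<n$, some element of $M$ that is at most $z$ lies in $Q_{E_{z'}}$. So $z$ exceeds every member of $E_{z'}$, and hence $E_z=E_{z'}$.

Thus all high elements have the same $E$, which can be found from any $n$ elements of $M$, and $M\subseteq E\cup Q_E$. A subset of $E\cup Q_E$ with at least $n$ elements satisfies the constraint exactly when the $v_y$ from its $Q_E$-part form an $n$-consistent set. Therefore $\{v_y:y\in M\cap Q_E\}$ is a maximal $n$-consistent set for $A$. After adding markers, this direction also applies when distinctness is extensional.

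## References

[C1] P. Cintioli, *$\mathsf{RCA}_0$ proves the collapse of the intersection principles hierarchy*, arXiv:2611.01571 (2026).

[C2] P. Cintioli, *1-genericity is not Weihrauch reducible to the finite intersection principle*, arXiv:2611.01576 (2026).

[CDI] P. Cholak, R. Downey and G. Igusa, *Any FIP real computes a 1-generic*, Trans. Amer. Math. Soc. 369 (2017), 5855–5869.

[DDGT] D. Diamondstone, R. Downey, N. Greenberg and D. Turetsky, *The finite intersection principle and genericity*, Math. Proc. Cambridge Philos. Soc. 160 (2016), 279–297.

[DM] D. Dzhafarov and C. Mummert, *On the strength of the finite intersection principle*, Israel J. Math. 196 (2013), 345–361.

[HJ] D. Hirschfeldt and C. Jockusch, *On notions of computability-theoretic reduction between $\Pi^1_2$ principles*, J. Math. Log. 16 (2016), 1650002.

[HSS] D. Hirschfeldt, R. Shore and T. Slaman, *The atomic model theorem and type omitting*, Trans. Amer. Math. Soc. 361 (2009), 5805–5837.

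[SS] S. Simpson and R. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986), 289–306.
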